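# Exact condensates and ideal Weyl Bogoliubov excitations in the Bose-Hubbard extension of a Weyl semimetal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the superfluid of interacting bosons on the cubic π-flux lattice, whose Bloch bands form a Weyl semimetal, is solved exactly within Bogoliubov theory. The solution covers all hopping anisotropies, all repulsive couplings and all values of a sublattice offset Δ. At Δ = 0, the Bloch condensate for which Weyl excitations were predicted is dynamically unstable at every coupling. There are twelve ground states and none has a Weyl node. Their bands meet instead at real Dirac points with a ℤ₂ charge. For every offset between zero and an explicit threshold, we construct ground states whose middle bands touch at exactly four Weyl nodes. The momenta and the common frequency of the nodes are given in closed form, no other bulk mode has this frequency, and surface arcs are proved to join nodes of opposite chirality. The twelve ground states at Δ = 0 persist up to the Mott transition in Gutzwiller theory.

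## I. Introduction and motivation

A Weyl semimetal (WSM) has isolated band crossings that act as monopoles of Berry curvature, and their surface projections are joined by arcs [1]. Dubček *et al.* showed that laser-assisted tunneling can produce such bands in a cubic optical lattice with flux π through every plaquette [2]. They also proposed a sublattice offset as a way to move the nodes.

Band topology is also found in the excitations of Bose condensates [3,4], and Weyl nodes have been predicted in a p-orbital superfluid [5]. These excitations depend on the condensate. In a frustrated lattice the band minimum is degenerate, and the interaction selects a superposition of minima. This is well understood in two dimensions [6,7]. In three dimensions, the isotropic classical XY model on the π-flux lattice is known to have twelve ground states [8].

Wu, Zhou and Kou introduced the Bose-Hubbard extension of the model of Ref. [2] and studied its excitations [9]. They placed the condensate at one of the four band minima and found Weyl nodes and surface arcs numerically, for isotropic hopping and no offset. This leaves a question: does the actual ground state carry Weyl excitations? We show that it does not at zero offset, and that an offset restores them in an ideal form. To our knowledge, the spectra below and the classification for general hopping and offset are new.

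In Sec. II we find all Gross-Pitaevskii (GP) ground states. In Sec. III we obtain their band topology and surface arcs. Section IV treats strong coupling, and Sec. V concludes. The longer proofs are in the appendices.

## II. Bose-Hubbard extension of the Weyl semimetal and its condensates

The Hamiltonian is

$$\hat H=-\sum_{\mathbf r,\mathbf r'}\hat a^\dagger_{\mathbf r}K_{\mathbf r\mathbf r'}\hat a_{\mathbf r'}-\Delta\sum_{\mathbf r}\sigma_{\mathbf r}\hat a^\dagger_{\mathbf r}\hat a_{\mathbf r}+\frac U2\sum_{\mathbf r}\hat a^{\dagger2}_{\mathbf r}\hat a^2_{\mathbf r},\tag{1}$$

$$(K\psi)_{\mathbf r}=\sum_{j=1}^3J_j(-1)^{r_1+\dots+r_{j-1}}(\psi_{\mathbf r+\mathbf e_j}+\psi_{\mathbf r-\mathbf e_j}).$$

Here $J_j>0$, $U>0$ and $\Delta\ge0$. The sign $\sigma_{\mathbf r}=(-1)^{r_1+r_2}$ is $+1$ on sublattice A and $-1$ on B. At $\Delta=0$, Eq. (1) is the model of Ref. [9] in another gauge.

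### A. Bloch bands

On functions of period two, let $X_j$ shift $r_j$ by one and let $Z_j=(-1)^{r_j}$. The Bloch matrix of $K$ is $\sum_jp_j\Gamma_j$, with

$$p_j=2J_j\cos k_j,\qquad \Gamma_1=X_1,\quad\Gamma_2=Z_1X_2,\quad\Gamma_3=Z_1Z_2X_3 .$$

The $\Gamma_j$ anticommute, and for any $m$

$$(K+m\sigma)^2=p_1^2+p_2^2+(p_3+mX_3)^2.\tag{2}$$

We define

$$E(m)=\sqrt{4J_1^2+4J_2^2+(2J_3+m)^2},\qquad s(m)=\frac{2J_3+m}{E(m)},\qquad c=\sqrt{1-s^2},$$

and $E_0=E(0)$. For $m\ge0$, Eq. (2) gives $K+m\sigma\le E(m)$.

### B. Ground states

We minimize the GP energy $\mathcal E=-\langle\psi,(K+\Delta\sigma)\psi\rangle+\frac U2\sum|\psi_{\mathbf r}|^4$ on a torus with even sides, at mean density $\bar n$. Let $g=U\bar n$ and $\Delta_c=gs(0)$. Two parameters describe the solution.

- For $\Delta\le\Delta_c$, set $m=0$ and $\varepsilon=\Delta/\Delta_c$.
- For $\Delta>\Delta_c$, set $\varepsilon=1$ and let $m>0$ be the unique solution of $m+gs(m)=\Delta$.

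With $h=s\varepsilon$, we have $\Delta=m+gh$ in both cases, and

$$\mathcal E=\langle\psi,(E-K-m\sigma)\psi\rangle+\frac1{2U}\sum_{\mathbf r}\big[U|\psi_{\mathbf r}|^2-g(1+h\sigma_{\mathbf r})\big]^2+\text{const}.\tag{3}$$

Both terms are nonnegative. We now construct a state for which both vanish.

Let $\vartheta=\arg(J_1+iJ_2)$. Let $\gamma_{\mathbf r}=1,\ e^{i\vartheta},\ -ie^{i\vartheta},\ -i$ for $(r_1,r_2)\equiv(0,0),(1,0),(0,1),(1,1)$ modulo 2. After the gauge transformation $\psi\to\bar\gamma\psi$, the Bloch matrix of $K+m\sigma$ on the two sublattices is

$$\begin{pmatrix}\zeta&w\\ \bar w&-\zeta\end{pmatrix},\qquad w=x+iy=e^{i\vartheta}(p_1-ip_2),\quad z=p_3,\quad\zeta=z+m.\tag{4}$$

Consider

$$\psi_{\mathbf r}=\sqrt{\bar n}\,\gamma_{\mathbf r}\Big[\sqrt{1+s\sigma_{\mathbf r}}\cos\chi+i(-1)^{r_3}\sqrt{1-s\sigma_{\mathbf r}}\sin\chi\Big],\qquad\cos2\chi=\varepsilon,\tag{5}$$

with $0\le\chi\le\pi/4$. The first term is an eigenvector of Eq. (4) at $\mathbf k=0$ with eigenvalue $E$. The second term occurs only for $m=0$, and it has the same eigenvalue at $\mathbf k=(0,0,\pi)$. The density is $\bar n(1+h\sigma)$. Hence $\psi$ is a ground state, and every ground state makes both terms of Eq. (3) vanish. For $\Delta\le\Delta_c$ the density imbalance screens the offset completely.

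We call Eq. (5), its translate by $\mathbf e_3$ and their complex conjugates the *layered states*. Their primitive cell has four sites for $\varepsilon<1$ and two sites for $\varepsilon=1$.

**Result 1.** Let $\Delta_1=\varepsilon_1\Delta_c$, where $\varepsilon_1\in(0,1)$ solves $(1-\varepsilon_1^2)/\varepsilon_1=4J_1J_2/(J_3E_0)$. Up to a global phase, the complete list of ground states is as follows.

| Offset | Ground states |
|---|---|
| $\Delta=0$ | 12: four layered states for each choice of stacking axis |
| $0<\Delta<\Delta_1$ | 4 layered and 8 cubic states |
| $\Delta=\Delta_1$ | 4 layered and 4 cubic states |
| $\Delta_1<\Delta<\Delta_c$ | 4 layered states |
| $\Delta\ge\Delta_c$ | 2 layered states |

A *cubic state* has a $2\times2\times2$ primitive cell and can be normalized so that $\psi_{\mathbf r+\mathbf e_3}=\bar\psi_{\mathbf r}$.

See Appendix A for the proof. For isotropic hopping, $\Delta_1=g/3$ and $\Delta_c=g/\sqrt3$, and the first row reduces to the count of Ref. [8].

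## III. Bogoliubov theory and topology of the excitation modes

In this section $E$ is the unit of energy and $b=1+2g$. Let $\mathcal K(\mathbf k)$ be the Bloch matrix of $K+m\sigma$ on the primitive cell, in the gauge where $\psi>0$. Let $G=\mathrm{diag}(U|\psi_{\mathbf r}|^2)$. Since $\mathcal K(-\mathbf k)=\mathcal K(\mathbf k)$, the frequencies are the roots of $\det Q=0$, where

$$Q=M-\omega\tau_3,\qquad M=\begin{pmatrix}1-\mathcal K+G&G\\G&1-\bar{\mathcal K}+G\end{pmatrix},\qquad\tau_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\tag{6}$$

The bar denotes entrywise conjugation. We have $\mathcal K^2=P^2$, with $P^2=x^2+y^2+\zeta^2$. For a ground state $P\le1$, so $M\ge0$ and the frequencies are real. Moreover $M>0$ when $P<1$.

### A. Two-site condensates

For $\chi=0$, Appendix B gives

$$\omega_\pm^2=b+P^2-2gs\zeta\pm2\sqrt{\big[(1+g)^2-g^2s^2\big]x^2+by^2+\big[(1+g)\zeta-gs\big]^2}.\tag{7}$$

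This is the ground-state spectrum for $\Delta\ge\Delta_c$.

For $\Delta<\Delta_c$, the equation $m+gs(m)=\Delta$ has a solution with $-2J_3<m<0$. Equation (5) with $\chi=0$ and this $m$ is a stationary state, and Eq. (7) applies to it as well. By Eq. (3), it minimizes $\mathcal E$ among the Bloch states with its momentum. At $\Delta=0$ it is, up to symmetry, the condensate assumed in Ref. [9].

**Result 2.** This Bloch condensate is dynamically unstable for all $g>0$ and $0\le\Delta<\Delta_c$.

To see this, take $k_1=k_2=0$, so that $x=c$ and $y=0$. Then

$$\omega_+^2\omega_-^2=(s^2-\zeta^2)\big[b^2-c^2-(\zeta-2gs)^2\big].$$

At $\zeta=-s$ the second factor equals $4g(1+g)c^2>0$. As $k_3$ varies, $\zeta$ extends down to $m-2J_3$, which is below $-s$ because $m<0$. So $\omega_-^2<0$ on an interval of $k_3$, and these modes grow exponentially.

### B. Real Dirac points at zero offset

For $\varepsilon<1$, label the four sites A0, B0, A1, B1 by sublattice and by the parity of $r_3$. Put $s'=s\sqrt{1-\varepsilon^2}$ and $\kappa=c\sqrt{1-\varepsilon^2}$. By Eq. (5), the nonzero entries of the Hermitian matrix $g^{-1}G^{1/2}\mathcal KG^{1/2}$ are

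$$\begin{aligned}&(\mathrm{A0,B0}):\ w(c+is'),&&(\mathrm{A1,B1}):\ w(c-is'),\\&(\mathrm{A0,A1}):\ z(s+\varepsilon-i\kappa),&&(\mathrm{B0,B1}):\ z(s-\varepsilon+i\kappa),\end{aligned}\tag{8}$$

and their conjugates. The determinant is evaluated in Appendix B. At $\Delta=0$ its roots are

$$\omega^2=b+P^2\pm2\sqrt{bP^2+g^2\Big(c|x|\pm s\sqrt{y^2+z^2}\Big)^2},\tag{9}$$

with independent signs. Permuting the axes gives the spectra of the other stacking directions.

**Result 3.** No ground state at $\Delta=0$, and no cubic state, has a Weyl node. For a layered state at $\Delta=0$, the two lower bands meet the two upper bands only at $\mathbf k=(\pi/2,\pm\pi/2,\pi/2)$. These are fourfold real Dirac points at $\omega=\sqrt b$, each with a nonzero ℤ₂ charge.

In each case a site permutation $\mathcal P$ of the primitive cell satisfies $\mathcal P^2=1$, $\mathcal P\mathcal K\mathcal P=\bar{\mathcal K}$ and $\mathcal PG\mathcal P=G$. At $\Delta=0$ it exchanges A and B in each layer, as Eq. (8) shows. For a cubic state it is the shift by $\mathbf e_3$.

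Let $\mathcal J$ be $\mathcal P$ followed by complex conjugation. It commutes with $M(\mathbf k)$ and $\tau_3$ at every $\mathbf k$. Any group of bands that is isolated on a closed surface therefore forms a bundle isomorphic to its conjugate. Its Chern number vanishes, which excludes Weyl nodes.

By Eq. (9), two bands lie below $\sqrt b$ and two lie above it whenever $0<P\le1$. All four meet linearly at $P=0$. On a small sphere around this point the gap stays open as $g\to0$, and $\mathcal J$ does not change.

At $g=0$ the lower bands form the positive eigenspace of $\mathcal K=\sum p_j\Gamma_j'$, where the $\Gamma'_j$ are anticommuting $4\times4$ matrices that commute with $\mathcal J$. The operator $i\Gamma_1'\Gamma_2'\Gamma_3'$ splits this space into two line bundles with Chern numbers $\pm1$, and $\mathcal J$ exchanges them. The real bundle fixed by $\mathcal J$ thus has Euler number $\pm1$. Its parity is the ℤ₂ charge of Refs. [10].

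### C. Ideal Weyl nodes at nonzero offset

Let $m_W>2J_3$ be the unique solution of $(m-2J_3)E(m)=4J_3g$, written in the original units. Set $\Delta_W=m_W+gs(m_W)$, which exceeds $\Delta_c$. Our main result is the following.

**Result 4.** Let $0<\Delta<\Delta_W$ and let the condensate be layered. Let $\rho$ be the smaller root of

$$(1+2g)\rho(1-\rho)=g^2(s^2-\rho)(\varepsilon^2-\rho).\tag{10}$$

Then the lower half and the upper half of the Bogoliubov bands touch at exactly four momenta, all at one frequency:

$$\mathbf k=\Big(\frac\pi2,\pm\frac\pi2,\pm k_*\Big),\qquad\cos k_*=\frac{\sqrt\rho-m}{2J_3},\qquad\omega_*^2=(1+2g)(1-\rho).\tag{11}$$

Each is a type-I Weyl node. Up to a common sign, its chirality is the product of the two signs in $\mathbf k$. At every other momentum, the lower bands lie strictly below $\omega_*$ and the upper bands strictly above it. For $\Delta>\Delta_W$ there is a full gap at $\omega_*$.

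See Appendix C for the proof. By Result 1, Result 4 covers every ground state once $\Delta>\Delta_1$.

As $\Delta\to0$, we have $k_*\to\pi/2$, and nodes of opposite chirality merge into the Dirac points of Result 3. For $\Delta\ge\Delta_c$, Eq. (10) gives $\sqrt\rho=gs/(1+g)$. The nodes annihilate at $k_3=\pi$ when $\Delta=\Delta_W$. This threshold tends to the single-particle value $2J_3$ of Ref. [2] as $g\to0$.

### D. Surface arcs

Consider the half-space $r_1\ge r_2$, with surface momentum $(k_1+k_2,k_3)$. The nodes project onto four distinct points, $(0,\pm k_*)$ and $(\pi,\pm k_*)$.

Let $M^+$ be the restriction of $M$ to the half-space, plus any compact Hermitian term that depends norm-continuously on the surface momentum. This allows for surface potentials and for a distortion of the condensate, provided they have the surface periodicity and decay into the bulk.

Stable terminations of this kind exist. The operator $E-K-m\sigma$ is a sum over elementary cubes, and each term is one eighth of its Bloch matrix at $\mathbf k=0$ on the cubic cell. Each term is nonnegative and annihilates $\psi$. If we keep only the cubes inside the half-space, Eq. (5) remains a ground state.

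**Result 5.** For a layered state with $0<\Delta<\Delta_W$, each projected node is joined to one of opposite chirality by a connected set of surface momenta. At every point of this set other than a projected node, there is a surface-localized mode of frequency exactly $\omega_*$.

These modes are the zero modes of the Hermitian operator $Q^+=M^+-\omega_*\tau_3$. By Result 4, its bulk symbol is invertible away from the nodes, so $Q^+$ is Fredholm away from their projections.

We use the Hermitian bulk-edge theorem [11]. Along a loop of self-adjoint Toeplitz operators with invertible symbols, the spectral flow equals, up to orientation, the Chern number of the negative eigenbundle of the symbol. Compact perturbations do not change it. Around a node, the negative eigenbundle of $Q$ has the same Chern number as the lower band (Appendix C).

Let $\mathcal A$ be the compact set of surface momenta where $Q^+$ is not invertible. Let $\mathcal C$ be a connected component of $\mathcal A$ that contains a projected node. A component of a compact set is the intersection of the relatively open and closed subsets containing it. Hence $\mathcal C$ lies in a smoothly bounded region whose boundary avoids $\mathcal A$ and which contains no node outside $\mathcal C$.

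The spectral flow along this boundary is zero. By Stokes' theorem it equals the total chirality of the nodes in $\mathcal C$, up to sign. So $\mathcal C$ contains nodes of both chiralities.

## IV. Superfluid at strong coupling

We return to the original units, set $\Delta=0$, and minimize $\hat H-\mu\hat N$ over all Gutzwiller product states $\bigotimes_{\mathbf r}\Phi_{\mathbf r}$. With $\psi_{\mathbf r}=\langle\hat a_{\mathbf r}\rangle$, the energy is

$$\sum_{\mathbf r}\mathcal F(\Phi_{\mathbf r})+\langle\psi,(E_0-K)\psi\rangle,\qquad\mathcal F=\Big\langle\frac U2\hat n(\hat n-1)-\mu\hat n\Big\rangle-E_0|\langle\hat a\rangle|^2.$$

Farhat, Lemm, Périce and Petrat proved that $\mathcal F$ has a unique minimizer up to phase rotations, with nonnegative coefficients in the number basis [12]. Apart from the vacuum, it has $\langle\hat a\rangle=0$ exactly when, for some integer $\tilde n\ge1$,

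$$(\tilde n-1)U<\mu<\tilde nU,\qquad E_0(U+\mu)\le(\tilde nU-\mu)\big(\mu-(\tilde n-1)U\big).\tag{12}$$

In the superfluid, both terms of the energy are minimal exactly when $|\psi|$ has the optimal constant value and $K\psi=E_0\psi$. Appendix A shows that this gives the same twelve patterns throughout the phase. The analogous fact in two dimensions was noted in Ref. [6].

In the gauge $\psi>0$, all sites carry the same real state. The linearized Gutzwiller equations then have real coefficients, apart from $\mathcal K$ and $\bar{\mathcal K}$. They commute with $\mathcal J$, so no branch has a Weyl node anywhere in the zero-offset superfluid.

Equation (12) is the usual rule that the band minimum fixes the mean-field Mott boundary [13]. For isotropic hopping $J$, it puts the tip of the first lobe at $U/2J=\sqrt3(3+2\sqrt2)\approx10.1$. Reference [9] obtained about 8.25 with real order parameters that are constant on each sublattice, a class that omits the twelve patterns. The Weyl nodes found there inside the Mott phase do not involve a condensate, and Results 2 and 3 do not apply to them.

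## V. Discussion and Conclusion

Our results identify the sublattice offset as the control needed to observe Weyl excitations in this superfluid. For isotropic hopping and $U\bar n/3<\Delta<\Delta_W$, every ground state has the four ideal nodes of Eq. (11). A probe tuned to $\omega_*$ is then resonant only with these nodes and with surface modes.

In summary, we have classified the condensates of the Bose-Hubbard extension of the WSM and decided which of them carry Weyl nodes. The Bloch condensate is unstable at zero offset, where the true excitations have real Dirac points. An offset splits these points into Weyl nodes joined by surface arcs.

All statements are exact within the GP, Bogoliubov or Gutzwiller theory in which they are made, and they do not include higher quantum corrections. For the justification of Bogoliubov theory in the mean-field limit with several minimizers, see Ref. [14]. We have not determined whether zero-point motion favors the layered or the cubic states in the window $0<\Delta\le\Delta_1$.

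## Appendix A: Classification of the ground states

Let $\mathbf n=(2J_1,2J_2,2J_3+m)/E$, a unit vector with $n_3=s$. Let $V$ be the four-dimensional space of period-two functions with $(\mathbf n\cdot\boldsymbol\Gamma)\psi=\psi$. By Eq. (2), the kernel of $E-K-m\sigma$ is $V$ for $m=0$ and $V\cap\{X_3=1\}$ for $m>0$. We must find the vectors in this kernel whose density is proportional to $1+s\varepsilon\sigma$.

The magnetic translations are

$$T_1=X_1Z_2Z_3,\qquad T_2=X_2Z_3,\qquad T_3=X_3 .$$

They anticommute with each other and commute with the $\Gamma_j$. The operator $Z_0=Z_1Z_2Z_3$ anticommutes with all six, and $\Gamma_kT_k=Z_0Z_k$. Define

$$\Sigma_1=-iT_2T_3\ \text{(and cyclic)},\qquad\nu(\mathbf n)=-iT_1T_2T_3,\qquad\nu(\mathbf e)=Z_0(\mathbf e\cdot\boldsymbol\Gamma)\nu(\mathbf n)\ \text{ for }\mathbf e\perp\mathbf n,$$

and extend $\nu$ linearly. These are two commuting sets of Pauli matrices. They are purely imaginary and preserve $V$, so $V$ is a system of two qubits. They satisfy $\nu(\mathbf n)\Sigma_k=T_k$, and $\nu(\mathbf e)\Sigma_k=Z_0(\mathbf e\cdot\boldsymbol\Gamma)T_k$ for $\mathbf e\perp\mathbf n$.

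For a normalized $\psi\in V$, define vectors $\mathbf t_k$ by $\mathbf e\cdot\mathbf t_k=\langle\nu(\mathbf e)\Sigma_k\rangle$. Any operator that anticommutes with $\mathbf n\cdot\boldsymbol\Gamma$ has zero expectation. The seven nonconstant Fourier components of the density are therefore

$$\langle Z_0\rangle=0,\qquad\langle Z_0Z_k\rangle=n_k\,\mathbf n\cdot\mathbf t_k,\qquad\langle Z_k\rangle=(\mathbf e_k-n_k\mathbf n)\cdot\mathbf t_k .$$

Since $\sigma=Z_0Z_3$, the density has the required form exactly when

$$\mathbf t_k=\varepsilon\delta_{k3}\mathbf n+\lambda_k\,\mathbf n\times\mathbf e_k\tag{A1}$$

for some real $\lambda_k$.

By the Schmidt decomposition, the correlation matrix $t=(\mathbf t_1,\mathbf t_2,\mathbf t_3)$ of a pure two-qubit state has singular values $(1,C,C)$, with $0\le C\le1$. Its determinant has a fixed sign when $C>0$. Conversely, each such matrix with $C<1$ comes from exactly two states. Their one-qubit Bloch vectors are opposite, so here they are complex conjugates.

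The matrix $t^Tt-C^2$ is nonnegative and has rank at most one. The product of its three upper off-diagonal entries is therefore nonnegative. But Eq. (A1) gives $\mathbf t_i\cdot\mathbf t_j=-\lambda_i\lambda_jn_in_j$ for $i\ne j$. Hence $\lambda_1\lambda_2\lambda_3=0$.

*Case $\varepsilon=0$.* All $\mathbf t_k$ are orthogonal to $\mathbf n$, so $C=0$ and $t$ has rank one. The vectors $\mathbf n\times\mathbf e_k$ are pairwise nonparallel. Exactly one $\mathbf t_k$ is therefore nonzero, and it has unit length. This gives six matrices and twelve states. They are the layered states of the three axes.

*Case $0<\varepsilon<1$, $\lambda_1\lambda_2=0$.* Again $t$ has rank one. Only $\mathbf t_3$ has a component along $\mathbf n$, so $\mathbf t_1=\mathbf t_2=0$. The condition $|\mathbf t_3|=1$ fixes $\lambda_3$ up to sign. This gives four states. The four layered states are eigenvectors of $\Sigma_3$, so they are the ones found here.

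*Case $0<\varepsilon<1$, $\lambda_1\lambda_2\ne0$.* Now $\mathbf t_3=\varepsilon\mathbf n$ is orthogonal to $\mathbf t_1$ and $\mathbf t_2$. Thus $C=\varepsilon$, and the pair $(\mathbf t_1,\mathbf t_2)$ has singular values $1$ and $\varepsilon$. This means

$$\lambda_1^2(1-n_1^2)+\lambda_2^2(1-n_2^2)=1+\varepsilon^2,\qquad n_3|\lambda_1\lambda_2|=\varepsilon .$$

The sign of $\lambda_1\lambda_2$ is fixed by the determinant. Using $(1-n_1^2)(1-n_2^2)=n_3^2+n_1^2n_2^2$, we find four, two or no solutions according as $1-\varepsilon^2-2\varepsilon n_1n_2/n_3$ is positive, zero or negative. These give the eight, four or zero cubic states.

For these states, conjugation by $T_3=\nu(\mathbf n)\Sigma_3$ preserves $t$, so $T_3\psi$ is proportional to $\psi$ or to $\bar\psi$. The first option is excluded by $\langle T_3\rangle=\varepsilon<1$. The states are entangled and satisfy $|\langle T_k\rangle|<1$, so they are not eigenvectors of any $\Sigma_k$, of $\nu(\mathbf n)$, or of any $T_k$. Their primitive cell thus has eight sites.

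*Case $\varepsilon=1$.* The bound $|\mathbf t_3|\le1$ forces $\mathbf t_3=\mathbf n$. Then $\mathbf t_1$ and $\mathbf t_2$ must be orthogonal and of equal length, so both vanish. This gives two states. They have $T_3=1$, so they also lie in the kernel when $m>0$. This proves Result 1.

## Appendix B: The Bogoliubov determinant

Set $E=1$, and define

$$v=\frac1{2g},\qquad\eta=2\omega,\qquad\xi=1+\omega^2-P^2,\qquad Y=1-\omega^2-P^2,$$

$$\theta=\big[(1-\omega)^2-P^2\big]\big[(1+\omega)^2-P^2\big]=\xi^2-\eta^2=Y^2-\eta^2P^2 .$$

Since $\mathcal K^2=P^2$,

$$(1-\omega-\mathcal K)^{-1}+(1+\omega-\bar{\mathcal K})^{-1}=\frac2\theta\big(Y+\xi\,\mathrm{Re}\,\mathcal K+i\eta\,\mathrm{Im}\,\mathcal K\big).$$

For a cell of $N_c$ sites, the identity $\det(1+AB)=\det(1+BA)$ then gives

$$\det Q=\frac{(2g)^{N_c}}{\theta^{N_c/2}}\det\mathcal N,\qquad\mathcal N=v\theta+g^{-1}G^{1/2}\big(Y+\xi\,\mathrm{Re}\,\mathcal K+i\eta\,\mathrm{Im}\,\mathcal K\big)G^{1/2}.$$

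The polynomial identities below extend to $\theta=0$ by continuity.

*Two sites.* The diagonal entries of $\mathcal N$ are $v\theta+(1\pm s)(Y\pm\xi\zeta)$, and the upper off-diagonal entry is $c(\xi x+i\eta y)$. Hence

$$\det Q=\theta+4g(Y+s\xi\zeta)+4g^2c^2(1-x^2-\zeta^2).$$

This is quadratic in $\omega^2$, and its roots are Eq. (7).

*Four sites.* Here $m=0$. By Eq. (8), $\mathcal N$ describes a ring of four sites. Its diagonal entries are $d_{A,B}=v\theta+(1\pm h)Y$, and its bonds are

$$q_{0,1}=\xi(cx\mp s'y)+i\eta(cy\pm s'x),\qquad q_{A,B}=z\big[\xi(s\pm\varepsilon)\mp i\eta\kappa\big].$$

Therefore

$$\det\mathcal N=(d_A^2-|q_A|^2)(d_B^2-|q_B|^2)-d_Ad_B(|q_0|^2+|q_1|^2)+|q_0q_1|^2-2\,\mathrm{Re}(q_0\bar q_1q_B\bar q_A).$$

Introduce

$$W=x^2+y^2,\quad S=s^2+\varepsilon^2,\quad j=s^2-\varepsilon^2,\quad\alpha_0=c^2x^2,\quad\beta_0=s'^2y^2,$$

$$\ell=h^2-1-v^2\theta-2vY,\qquad f_\pm=v^2\theta+2vY(1\pm h)+(1\pm h)^2-z^2(s\pm\varepsilon)^2 .$$

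The relations $c^2+s'^2=1-h^2$, $\kappa^2+(s\pm\varepsilon)^2=(1\pm h)^2$ and $\kappa s=cs'$ give

$$\begin{aligned}
d_{A,B}^2-|q_{A,B}|^2&=\theta f_\pm+(1\pm h)^2\eta^2W,\\
d_Ad_B&=-\theta\ell+(1-h^2)\eta^2P^2,\\
|q_{0,1}|^2&=\theta(cx\mp s'y)^2+(1-h^2)\eta^2W,\\
q_0\bar q_1&=\theta(\alpha_0-\beta_0)+\eta^2(c^2-s'^2)W+2i\xi\eta cs'W,\\
q_B\bar q_A&=z^2\big[\theta j-\eta^2(c^2-s'^2)+2i\xi\eta cs'\big].
\end{aligned}$$

We substitute these, use $\xi^2=\theta+\eta^2$, and collect the explicit powers of $\theta$ and $\eta^2$. The coefficient of $\eta^4$ is $2(1-h^2)^2W(W-P^2+z^2)=0$. The coefficient of $\theta\eta^2$ is

$$4h^2v^2\theta W-2z^2W\big[(1+h^2)S-4h^2+j(c^2-s'^2)-2c^2s'^2\big],$$

and the bracket vanishes identically. Thus $\det Q=(2g)^4D$, with

$$D=f_+f_-+4h^2v^2\eta^2W+2\ell(\alpha_0+\beta_0)+(\alpha_0-\beta_0)^2-2jz^2(\alpha_0-\beta_0).$$

Finally, we use $f_\pm=2h^2-\ell-Sz^2\pm2h(vY+1-z^2)$ and $(vY+1)^2=h^2-\ell+v^2\eta^2P^2$. The result is

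$$D=\ell^2+2\ell(\alpha+\beta)+(\alpha-\beta)^2+4h^2z^2L,\tag{B1}$$

where

$$\alpha=c^2x^2+\varepsilon^2z^2,\qquad\beta=s'^2y^2+s^2z^2,$$

$$\ell=h^2-v^2\big[(\omega^2-b-P^2)^2-4bP^2\big],\qquad L=\frac{b-\omega^2-P^2}{g}-\frac{\omega^2}{g^2}-S .$$

At $\varepsilon=0$, the equation $D=0$ reads $-\ell=(\sqrt\alpha\pm\sqrt\beta)^2$, which is Eq. (9).

## Appendix C: Weyl nodes and the absence of other modes at their frequency

We work on the ball $P\le1$ in the variables $(x,y,\zeta)$. It contains all physical momenta.

At a twofold degeneracy with $\omega_*>0$ and $M>0$, the form $\tau_3$ is positive definite on the degenerate space. Projecting $Q$ at $\omega=\omega_*$ onto a $\tau_3$-orthonormal basis gives, to first order, $d_0+\mathbf d\cdot\boldsymbol\varsigma$. Here $\boldsymbol\varsigma$ are Pauli matrices, and $d_0$ and $\mathbf d$ are linear in the displacement from the node.

Suppose $|\mathbf d|>|d_0|$ for every nonzero displacement. Then the map to $\mathbf d$ is invertible, and the degeneracy is a type-I Weyl node. On a small sphere, the lower band and the negative eigenbundle of $Q$ both have the Chern number of the lower eigenline of $\mathbf d\cdot\boldsymbol\varsigma$, which is $\pm1$.

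### 1. The case $\varepsilon=1$

The radicand in Eq. (7) vanishes only at $x=y=0$, $\zeta=\zeta_*=gs/(1+g)$. There $\omega^2=b(1-\zeta_*^2)=\omega_*^2$. With $\zeta'=\zeta-\zeta_*$,

$$\omega_\pm^2-\omega_*^2=x^2+y^2+\zeta'^2-2g\zeta_*\zeta'\pm2\sqrt{\big[(1+g)^2-g^2s^2\big]x^2+by^2+(1+g)^2\zeta'^2}.$$

Since $g\zeta_*<1+g$, the cone is of type I. It also follows that $\omega_+>\omega_*$ away from the node, and that $\omega_-$ has a strict local maximum at the node.

Now $\omega_-=\max\{\omega\ge0:M-\omega\tau_3\ge0\}$, and $M$ is affine in $(x,y,\zeta)$. So $\omega_-$ is concave on the ball, and the maximum is global and strict.

The node lies in the interior of the physical range when $m-2J_3<\zeta_*<m+2J_3$. The upper inequality always holds. The lower one is equivalent to $\Delta<\Delta_W$. For $\Delta>\Delta_W$ the node is outside this range, which gives the gap.

### 2. The case $0<\varepsilon<1$

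*The axis.* For $x=y=0$ we have $D=f_+f_-$, with

$$f_\pm=v^2\big[(\omega^2-b_\pm-z^2)^2-4z^2R_\pm^2\big],\qquad b_\pm=b\pm2gh,\qquad R_\pm^2=b_\pm+g^2(s\pm\varepsilon)^2>1 .$$

The branch $\omega^2=b_++z^2-2|z|R_+$ decreases with $|z|$, and the branch $\omega^2=b_-+z^2+2|z|R_-$ increases. They cross transversally at

$$|z|=z_*=\frac{2gh}{R_++R_-}<\min(s,\varepsilon).$$

From $R_+^2-R_-^2=4gh(1+g)$ we get $R_+-R_-=2(1+g)z_*$. Combining this with $R_+^2+R_-^2=2(b+g^2S)$ gives Eq. (10) for $\rho=z_*^2$. It is the smaller root, since the two roots lie on opposite sides of $\min(s^2,\varepsilon^2)$.

Averaging the two branches gives $\omega_*^2=b(1-\rho)$, and monotonicity gives $b_-<\omega_*^2<b_+$. The other two branches on the axis lie above $b_+$ and below $b_-$.

From now on we fix $\omega=\omega_*$. Let $F(P)$ be the value of $D$ on the axis. Both $f_+$ and $f_-$ have the sign of $z_*-P$ there. Hence $F>0$ on $[0,1]$, except for a zero of order exactly two at $z_*$.

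*Two estimates.* Let $a_-=\min(s^2,\varepsilon^2)$ and $a_+=\max(s^2,\varepsilon^2)$. Put $u=a_--\rho>0$ and $t=P^2-\rho\le1-\rho$. Equation (10) becomes $b\rho(1-\rho)=g^2u(u+|j|)$, and it gives

$$\ell=2a_+u+|j|\rho+t\Lambda,\qquad L=\rho-\frac{h^2}\rho-\frac tg,\qquad\Lambda=v^2\big[4b-t-4(1+g)\rho\big].$$

It follows that

$$\ell-|j|P^2=2a_+u+t(\Lambda-|j|),\qquad\ell+a_-L=-\frac{a_+u^2}\rho+t\Big(\Lambda-\frac{a_-}g\Big).\tag{C1}$$

We also have

$$2g^2\Big(\Lambda-\frac{a_-}g\Big)-b(1-\rho)=1-\rho-\frac t2+2g(1-a_-)>0,$$

and hence

$$\Lambda-\frac{a_-}g>\frac{u|j|}{2\rho}.\tag{C2}$$

The function $\ell-|j|P^2$ is concave in $P^2$ and is positive at $P=z_*$. At $P=0$ it equals $h^2-v^2(b-\omega_*^2)^2$, which is positive because $b_-<\omega_*^2<b$. So it is positive on an interval $[0,P_1)$ with $P_1>z_*$.

*Positivity of $D$.* For any real $\lambda$, Eq. (B1) can be written as

$$D=(\alpha-\beta+\lambda)^2+D_1,\qquad D_1=\ell^2-\lambda^2+2(\ell-\lambda)\alpha+2(\ell+\lambda)\beta+4h^2z^2L .$$

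Suppose first that $\ell>|j|P^2$, and choose $\lambda=jP^2$. At fixed $P$, the function $D_1$ is affine on the triangle of values $(x^2,y^2,z^2)$. At the $z$ vertex the square vanishes, so $D_1=F(P)$. At the other two vertices $D_1\ge\ell^2-j^2P^4$. Therefore

$$P^2D\ge z^2F(P)+(x^2+y^2)(\ell^2-j^2P^4).\tag{C3}$$

At $P=0$ we have $D=\ell^2>0$. In this region, $D$ thus vanishes only at $(0,0,\pm z_*)$. Near these points it is bounded below by a positive multiple of the squared distance.

Suppose next that $\ell\le|j|P^2$. Then $t>0$. Equation (C2) gives $\Lambda>0$, so $\ell>0$ and $j\ne0$. The first identity in Eq. (C1) gives $t|j|>2a_+u$. The second, together with Eq. (C2), then gives $\ell+a_-L>0$. Choosing $\lambda=\ell\,\mathrm{sgn}\,j$, we obtain

$$D=\begin{cases}(\alpha-\beta+\ell)^2+4\ell s'^2y^2+4s^2z^2(\ell+\varepsilon^2L),&j>0,\\[2pt](\alpha-\beta-\ell)^2+4\ell c^2x^2+4\varepsilon^2z^2(\ell+s^2L),&j<0.\end{cases}$$

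All terms are nonnegative. If the last two vanish, the square is at least $\ell^2$. Hence $D>0$ in this region too.

*The bands.* We have shown that no band takes the value $\omega_*$ except at $(0,0,\pm z_*)$. The ball with these two points removed is connected. At its center the frequencies are $\sqrt{b_-}$ and $\sqrt{b_+}$, each twice. So two bands lie below $\omega_*$ and two above it at every point other than the nodes.

At a node, one frequency lies below $\omega_*$, two equal it and one lies above it. Since $M>0$ there, $Q$ has one negative, two zero and five positive eigenvalues. Its Schur complement gives $\det Q=C_0(|\mathbf d|^2-d_0^2)$ to second order, with $C_0>0$. The quadratic lower bound from Eq. (C3) implies $|\mathbf d|>|d_0|$. The node is therefore a type-I Weyl node, and it is in the physical range because $z_*<s=2J_3$.

### 3. Momenta and chiralities

The reciprocal lattice is generated by $(\pi,\pm\pi,0)$, together with $(0,0,\pi)$ for $\varepsilon<1$ or $(0,0,2\pi)$ for $\varepsilon=1$. Modulo this lattice, the nodes are exactly the four momenta in Eq. (11), and all four correspond to the point $(0,0,\sqrt\rho)$.

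The Jacobian of $\mathbf k\mapsto(x,y,\zeta)$ is a nonzero constant times $\sin k_1\sin k_2\sin k_3$. It does not vanish at the nodes, and its sign gives their relative chiralities. The other layered states follow by translation and time reversal. This proves Result 4.
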